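\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[A short proof of the semi-exact degree condition]{A short proof of the semi-exact degree condition for Hamilton cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christofides, Keevash, K\"uhn and Osthus proved a semi-exact form of Nash-Williams' conjecture on degree sequences which force a Hamilton cycle in a digraph. We give a short elementary proof of their theorem. It uses neither the Regularity Lemma nor any earlier result on Hamilton cycles: the only tools we take for granted are Euler's theorem on closed tours and Jensen's inequality.
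\end{abstract}
\maketitle

\section{Introduction}

Which degree sequences force a Hamilton cycle? For graphs on $n\ge3$ vertices, Dirac~\cite{Dirac} showed that it suffices for all degrees to be at least $n/2$, and P\'osa~\cite{Posa} showed that almost half of them may be smaller. Chv\'atal~\cite{Chvatal} found the best possible condition on the degrees $d_1\le\dots\le d_n$: for each $i<n/2$, either $d_i\ge i+1$ or $d_{n-i}\ge n-i$.

Dirac's theorem was extended to digraphs by Ghouila-Houri~\cite{GH}. In 1975 Nash-Williams~\cite{NW} proposed a similar extension of Chv\'atal's theorem. Here $d_1^+\le\dots\le d_n^+$ are the outdegrees of the digraph and $d_1^-\le\dots\le d_n^-$ are its indegrees.

\begin{conjecture}\label{conj}
A strongly connected digraph on $n\ge3$ vertices is Hamiltonian if, for each $i<n/2$,
\begin{itemize}
\item[(i)] $d_i^+\ge i+1$ or $d^-_{n-i}\ge n-i$;
\item[(ii)] $d_i^-\ge i+1$ or $d^+_{n-i}\ge n-i$.
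\end{itemize}
\end{conjecture}

K\"uhn, Osthus and Treglown~\cite{KOT} proved a version with a linear error term. Christofides, Keevash, K\"uhn and Osthus~\cite{CKKO} then showed that the first alternative in each condition can be capped at exactly $n/2$. Our purpose is to give a short proof of their result.

\begin{theorem}[\cite{CKKO}]\label{main}
Let $\beta>0$ and let $n$ be sufficiently large in terms of $\beta$. A digraph $G$ on $n$ vertices is Hamiltonian if, for each $i<n/2$,
\begin{itemize}
\item[(i)] $d_i^+\ge\min\{i+\beta n,n/2\}$ or $d^-_{n-i-\beta n}\ge n-i$;
\item[(ii)] $d_i^-\ge\min\{i+\beta n,n/2\}$ or $d^+_{n-i-\beta n}\ge n-i$.
\end{itemize}
\end{theorem}

Without the cap, these conditions make $G$ a robust outexpander of linear minimum semidegree. Such digraphs were shown to be Hamiltonian in~\cite{KOT} by means of the Regularity Lemma, and proofs avoiding that lemma were later given by Lo and Patel~\cite{LP} and by DeBiasio~\cite{DeB}. With the cap, $G$ may consist of two halves with very few edges between them, so these results do not apply. The proof in~\cite{CKKO} runs to more than forty pages. It covers most of a reduced digraph by cycles and then routes a walk through all clusters and exceptional vertices, keeping exact account of the transitions between the halves. We know of no other proof.

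We work instead with an edge-maximal counterexample, as in the classical arguments for graphs (see~\cite{BC,Chvatal}). This supplies Hamilton paths from the outset, so there is nothing left to cover or absorb. The main step is a lemma which closes such a path by changing a bounded number of edges. It implies that each half of the counterexample is complete, and two complete halves are easy to join.

Several ingredients come from earlier work. The shifted digraph in Section~\ref{sec:close} is the one used for clusters in~\cite{CKKO}, and it encodes the shifted walks of Kelly, K\"uhn and Osthus~\cite{KKO}. The idea of controlling the number of cycles after a switch by an ordered blow-up of an alternating cycle is due to Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS}, who used it to find $2$-factors in Hamiltonian graphs. Describing the halves by two vertex partitions, and balancing them with a few disjoint paths, follows~\cite{CKKO}; see also Lo, Patel and Y{\i}ld{\i}z~\cite{LPY}.

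Sections~\ref{sec:not} and~\ref{sec:prelim} contain notation and three simple facts, and Section~\ref{sec:over} outlines the argument. We prove the closing lemma in Section~\ref{sec:close}, find the two halves in Section~\ref{sec:struct} and join them in Section~\ref{sec:proof}. We end with a remark on robust outexpanders.

\section{Notation}\label{sec:not}

Throughout, $G$ is a digraph without loops or multiple edges on a set $V$ of $n$ vertices, and $xy$ denotes the edge with \emph{tail} $x$ and \emph{head} $y$. The outneighbourhood $N^+(x)$ and inneighbourhood $N^-(x)$ are always taken in $G$. For sets $S,T\sub V$, which may intersect, $e(S,T)$ counts the edges of $G$ with tail in $S$ and head in $T$, and $e_M(S,T)$ counts those in a subdigraph $M$. We write $e(M)$ for the number of edges of $M$. The pair $(S,T)$ is \emph{complete} if $xy\in E(G)$ for all distinct $x\in S$ and $y\in T$.

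Paths, walks and cycles are directed. A \emph{path cover} is a spanning subdigraph consisting of vertex-disjoint paths, where a single vertex counts as a path. A vertex is \emph{out-heavy} if its outdegree in $G$ is at least $n/2$, and \emph{in-heavy} if its indegree is at least $n/2$. By $a=b\pm c$ we mean $|a-b|\le c$.

Subscripts in degree sequences are rounded up, which gives the weakest form of the hypothesis of Theorem~\ref{main}. This hypothesis also weakens as $\beta$ decreases, so we take $\beta<1/2$; then all subscripts lie between $1$ and $n$.

\section{Preliminaries}\label{sec:prelim}

Conditions (i) and (ii) of Theorem~\ref{main} are preserved by adding edges, and are exchanged by reversing all edges. As observed in~\cite{CKKO}, they imply
\begin{equation}\label{mindeg}
d_1^+,\,d_1^-\ge\beta n.
\end{equation}
Indeed, if $d_1^+<\beta n$, then (i) with $i=1$ yields more than $\beta n+1$ vertices of indegree $n-1$. Each vertex sends an edge to all of these except itself, a contradiction. The bound on $d_1^-$ is symmetric.

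All our Hamilton cycles will come from the familiar correspondence between Euler tours and Hamilton cycles of line digraphs.

\begin{prop}\label{euler}
Let $n\ge2$ and let $(X_1,Y_1),\dots,(X_m,Y_m)$ be complete pairs in $G$, where the $X_j$ are pairwise disjoint and the $Y_j$ are pairwise disjoint. Let $M$ be a path cover whose paths all start in $\bigcup_j Y_j$ and end in $\bigcup_j X_j$. Form a multidigraph $D$ on $\{1,\dots,m\}$ with one edge $ij$ (possibly a loop) for each path of $M$ from $Y_i$ to $X_j$. If $D$ is weakly connected and each of its vertices has equal in- and outdegree, then $G$ is Hamiltonian.
\end{prop}

\begin{proof}
An Euler tour of $D$ orders the paths cyclically so that a path ending in $X_j$ is always followed by one starting in $Y_j$. By completeness, $G$ has an edge from the end of each path to the start of the next.
\end{proof}

We also need a weak form of a theorem of Erd\H{o}s~\cite{Erdos}. We include the standard proof.

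\begin{prop}\label{box}
Let $\rho>0$, let $m,t$ be positive integers and let $n$ be sufficiently large. Every set $\mathcal W\sub V^m$ of size at least $\rho n^m$ contains a product $Z_1\times\dots\times Z_m$ of pairwise disjoint sets of size $t$.
\end{prop}

\begin{proof}
Choose $z_{j,a}\in V$ independently and uniformly at random for $1\le j\le m$ and $1\le a\le t$. Let $E_j$ be the event that $(z_{1,a_1},\dots,z_{j,a_j},z_{j+1,1},\dots,z_{m,1})\in\mathcal W$ for all $a_1,\dots,a_j$. Given the variables whose first index is not $j$, the conditional probability of $E_j$ is the $t$th power of that of $E_{j-1}$. Jensen's inequality gives $\mathbb P(E_j)\ge\mathbb P(E_{j-1})^t$, and so $\mathbb P(E_m)\ge\rho^{t^m}$. For large $n$ this exceeds the probability that two of the chosen vertices coincide, which is at most $(mt)^2/n$.
\end{proof}

\section{Overview of the proof}\label{sec:over}

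The proof rests on two definitions. A pair $(S,T)$ of subsets of $V$ is \emph{$\eps$-sparse} if
\[
|S|+|T|\ge n\qquad\text{and}\qquad e(S,T)\le\eps n^2.
\]
These pairs are the obstructions to expansion. A pair $(X,Y)$ of subsets of $V$ is an \emph{$(\eps,\lambda)$-block} if
\begin{itemize}
\item[(a)] each vertex of $X$ has at least $2\lambda n$ outneighbours in $Y$, and each vertex of $Y$ has at least $2\lambda n$ inneighbours in $X$;
\item[(b)] each $\eps$-sparse pair $(S,T)$ satisfies $|X\sm S|<\lambda n$ or $|Y\sm T|<\lambda n$.
\end{itemize}

Lemma~\ref{close} shows that if $(X,Y)$ is a block, then any Hamilton path from $Y$ to $X$ can be turned into a Hamilton cycle. Thus every block of an edge-maximal non-Hamiltonian digraph is complete. Lemma~\ref{blocks} shows that, under the degree conditions, either $(V,V)$ is a block or there are two partitions $V=X_1\cup X_2=Y_1\cup Y_2$ for which $(X_1,Y_1)$ and $(X_2,Y_2)$ are blocks. So an edge-maximal counterexample is either a complete digraph, which is absurd, or is covered by two complete pairs. Lemma~\ref{join} rules out the latter. This last step is the only one which needs the exact value $n/2$ of the cap.

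\section{Closing a Hamilton path}\label{sec:close}

The degree conditions play no part in this section.

\begin{lemma}\label{close}
Let $0<\eps,\lambda<1$ and let $n$ be sufficiently large. If $(X,Y)$ is an $(\eps,\lambda)$-block of $G$, and $G$ has a Hamilton path which starts in $Y$ and ends in $X$, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let the path $P$ run from $u\in Y$ to $v\in X$. Write $z^+$ for the successor of $z$ on $P$, with $v^+=u$, and put $Z^+=\{z^+:z\in Z\}$ for $Z\sub V$. The \emph{shifted digraph} $H$ has vertex set $V$, and has an edge $wz$ (possibly a loop) whenever $wz^+\in E(G)$.

\medskip\noindent
\textbf{Step 1.} \emph{Counting short walks.}
Put $K=\lceil2/\eps\rceil$ and $c=\lambda(\eps/2)^{K-1}$. Give each walk $z_1\dots z_j$ in $H$ the weight $n^{-j}$. For $x\in X$ and $y\in Y$, call this walk an \emph{$(x,y)$-link} if
\[
1\le j\le K,\qquad z_1^+\in N^+(x)\cap Y\qquad\text{and}\qquad z_j\in N^-(y)\cap X.
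\]
We claim that the $(x,y)$-links have total weight at least $c$.

Let $A_1=\{z:z^+\in N^+(x)\cap Y\}$ and $B=N^-(y)\cap X$. By (a), both sets have size at least $2\lambda n$. Obtain $A_{j+1}$ from $A_j$ by adding all vertices which receive at least $\eps n/2$ edges of $H$ from $A_j$. By induction on $j$, for each $z\in A_j$ the walks from $A_1$ to $z$ with at most $j$ terms have total weight at least $(\eps/2)^{j-1}/n$. So it suffices to show that $|A_K\cap B|\ge\lambda n$.

Suppose not. For $j\le K$ consider $S=A_j$ and $T=(V\sm A_j)^+$. Then
\[
|S|+|T|=n,\qquad |X\sm S|\ge|B\sm A_K|\ge\lambda n,\qquad |Y\sm T|\ge|A_1|\ge\lambda n.
\]
By (b) we have $e(S,T)>\eps n^2$; that is, more than $\eps n^2$ edges of $H$ go from $A_j$ to $V\sm A_j$. At most $\eps n^2/2$ of them end outside $A_{j+1}$, so $|A_{j+1}\sm A_j|>\eps n/2$. Summing over $j\le K$ gives $|A_{K+1}|>n$. This contradiction proves the claim.

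\medskip\noindent
\textbf{Step 2.} \emph{Finding an ordered blow-up.}
Choose a $(v,u)$-link $z_1\dots z_\ell$. Since $z_\ell\in X$ and $z_1^+\in Y$, we may follow it by a $(z_\ell,z_1^+)$-link $z_{\ell+1}\dots z_m$. By Step~1, the sum of $n^{-m}$ over all these choices is at least $c^2$. Hence for some fixed $1\le\ell<m\le2K$ there are at least $(c/K)^2n^m$ sequences $(z_1,\dots,z_m)$ such that
\begin{equation}\label{edges}
vz_1^+\in E(G),\qquad z_\ell u\in E(G),\qquad z_jz_{j+1}^+\in E(G)\ \text{ for all } j.
\end{equation}
Here and below, indices are taken modulo $m$. Apply Proposition~\ref{box} with $t=2m+2$, and discard $v$ if it occurs in one of the sets. We obtain disjoint sets $Z_1,\dots,Z_m\sub V\sm\{v\}$, each of size at least $2m+1$, such that (\ref{edges}) holds throughout $Z_1\times\dots\times Z_m$.

Next we shrink these sets so that they lie on disjoint subpaths of $P$. Move along $P$ until three vertices of one set have been passed. Keep only these three vertices of that set, discard the passed vertices of the other sets, and continue along $P$ in the same way with the other sets. A set loses at most $2(m-1)$ vertices before its turn comes, so every set ends up with three vertices. Finally, discard one more vertex from each $Z_j$ with $j>\ell$. Thus $|Z_j|=3$ for $1\le j\le\ell$ and $|Z_j|=2$ for $\ell<j\le m$.

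\medskip\noindent
\textbf{Step 3.} \emph{Reassembling the path.}
Delete from $P$ the edges $zz^+$ with $z\in Z_1\cup\dots\cup Z_m$, leaving a path cover $M$. The final vertices and the initial vertices of its paths are partitioned, respectively, by the sets
\[
X_j=\begin{cases}Z_j&\text{if }j\ne m,\\ Z_m\cup\{v\}&\text{if }j=m,\end{cases}
\qquad\quad
Y_j=\begin{cases}Z_{j+1}^+&\text{if }j\ne\ell,\\ Z_{\ell+1}^+\cup\{u\}&\text{if }j=\ell.\end{cases}
\]
Since $\ell\ne m$, each pair $(X_j,Y_j)$ is complete by (\ref{edges}). In the multidigraph $D$ of Proposition~\ref{euler}, the vertex $j$ has indegree $|X_j|$ and outdegree $|Y_j|$. These are both $2$ if $\ell<j<m$, and both $3$ otherwise. Moreover, let $z,w$ be the first two vertices of $Z_j$ along $P$. No vertex of another $Z_i$ lies between them, so $M$ has a path from $z^+\in Y_{j-1}$ to $w\in X_j$. Thus $D$ has an edge from $j-1$ to $j$ for every $j$, and is connected. By Proposition~\ref{euler}, $G$ is Hamiltonian.
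\end{proof}

\section{Structure: sparse pairs and blocks}\label{sec:struct}

In this section $G$ satisfies the conditions of Theorem~\ref{main}, $n$ is sufficiently large, and
\begin{equation}\label{constants}
\lambda=\beta/20,\qquad\gamma=\beta^2/10^4,\qquad\eps=\gamma^2/8.
\end{equation}
Call a pair $(S,T)$ \emph{proper} if $|S|,|T|\ge\gamma n$. Apart from (\ref{mindeg}), the next lemma is all that we need from the degree conditions.

\begin{lemma}\label{half}
If $(S,T)$ is a proper $2\eps$-sparse pair, then $|S|,|T|=n/2\pm\gamma n$. Moreover, $G$ then has at least $(1/2+\beta/3)n$ out-heavy vertices and at least $(1/2+\beta/3)n$ in-heavy vertices.
\end{lemma}

\begin{proof}
Put $h=\gamma n/2$, so that $e(S,T)\le h^2$. Then at least $|S|-h$ vertices of $S$ have outdegree less than $n-|T|+h$, and at least $|T|-h$ vertices of $T$ have indegree less than $n-|S|+h$.

Reversing all edges and exchanging $S$ and $T$ if necessary, we may assume that $|T|\ge n/2-h$. Let $i=\max\{1,\lceil n-|T|-\beta n/2\rceil\}$. Since $|S|\ge\max\{2h,n-|T|\}$, we have
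\[
i\le(1/2-\beta/3)n,\qquad i\le|S|-h,\qquad n-i-\beta n\le|T|-h.
\]
Consequently
\[
d_i^+<n-|T|+h<i+\beta n\qquad\text{and}\qquad d^-_{n-i-\beta n}<n-|S|+h\le n-i.
\]
Condition (i) now forces $d_i^+\ge n/2$. This gives the required number of out-heavy vertices, and also $|T|<n/2+h$. In particular $|S|\ge n/2-h$, so the same argument applies to the pair $(T,S)$ in the reverse of $G$. It gives the in-heavy vertices and $|S|<n/2+h$.
\end{proof}

\begin{lemma}\label{blocks}
Either $(V,V)$ is an $(\eps,\lambda)$-block, or there are partitions $V=X_1\cup X_2=Y_1\cup Y_2$ into sets of size $n/2\pm\beta n/500$ such that, for $j=1,2$,
\begin{itemize}
\item $(X_j,Y_j)$ is an $(\eps,\lambda)$-block;
\item $X_j$ contains at least $\beta n/4$ out-heavy vertices and $Y_j$ contains at least $\beta n/4$ in-heavy vertices.
\end{itemize}
\end{lemma}

\begin{proof}
If an $\eps$-sparse pair is not proper, then one of its sets misses fewer than $\gamma n<\lambda n$ vertices of $V$. So (b) need only be checked for proper pairs. If there are none, then $(V,V)$ is a block by (\ref{mindeg}). Otherwise fix a proper $\eps$-sparse pair $(S_0,T_0)$, to which Lemma~\ref{half} applies, and put
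\[
X_1=\{x:|N^+(x)\cap T_0|<\beta n/8\},\qquad Y_2=\{y:|N^-(y)\cap S_0|<\beta n/8\}.
\]
Let $X_2=V\sm X_1$ and $Y_1=V\sm Y_2$. We claim that
\begin{equation}\label{near}
|X_1\sd S_0|,\ |Y_2\sd T_0|\le\beta n/1000.
\end{equation}
First, $|S_0\sm X_1|\cdot\beta n/8\le e(S_0,T_0)\le\eps n^2$. Next, the set $T'$ of in-heavy vertices in $T_0$ has size at least $\beta n/4$ by Lemma~\ref{half}. The number of pairs in $(V\sm S_0)\times T'$ which are not edges is at most
\[
(n/2+\gamma n)|T'|-\big(|T'|n/2-\eps n^2\big)\le(\gamma+\eps)n^2,
\]
and each vertex of $X_1\sm S_0$ is the first entry of at least $\beta n/8$ of them. Hence $|X_1\sd S_0|\le8(\gamma+2\eps)n/\beta\le\beta n/1000$. The other half of (\ref{near}) is symmetric.

The assertions about sizes and heavy vertices follow from (\ref{near}) and Lemma~\ref{half}. Each vertex of $X_2$ has at least $\beta n/8$ outneighbours in $T_0$, and by (\ref{mindeg}) each vertex of $X_1$ has at least $\beta n/8$ outneighbours in $V\sm T_0$. By (\ref{near}), each vertex of $X_j$ therefore has at least $\beta n/10=2\lambda n$ outneighbours in $Y_j$. Inneighbours are treated in the same way, so (a) holds.

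For (b) we use an uncrossing argument. Let $(S,T)$ be any proper $\eps$-sparse pair, so that $S,T,S_0,T_0$ all have size $n/2\pm\gamma n$. Each of the pairs
\[
(S\cap S_0,\,T\cup T_0)\qquad\text{and}\qquad(S\cup S_0,\,T\cap T_0)
\]
has at most $2\eps n^2$ edges from its first set to its second, and the four sizes sum to at least $2n$. So one of the pairs is $2\eps$-sparse, and by symmetry we may assume that it is the first.

If this pair is proper, then both its sets have size $n/2\pm\gamma n$ by Lemma~\ref{half}. Thus $|S\sd S_0|,|T\sd T_0|\le4\gamma n$, and (\ref{near}) gives $|X_1\sm S|,|Y_2\sm T|<\lambda n$. If it is not proper, then $|S\cap S_0|<\gamma n$ and so $|T\cup T_0|>n-\gamma n$. Thus $|S\sd(V\sm S_0)|,|T\sd(V\sm T_0)|\le4\gamma n$, and (\ref{near}) gives $|X_2\sm S|,|Y_1\sm T|<\lambda n$. In either case (b) holds for both $(X_1,Y_1)$ and $(X_2,Y_2)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

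It remains to join two complete pairs. In the next lemma $G$ is an arbitrary digraph.

\begin{lemma}\label{join}
Let $V=X_1\cup X_2=Y_1\cup Y_2$ be partitions such that $(X_1,Y_1)$ and $(X_2,Y_2)$ are complete, and let $r=|X_1|-|Y_1|$. If each $X_j$ contains at least $2|r|+6$ out-heavy vertices and each $Y_j$ contains at least $2|r|+6$ in-heavy vertices, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
Exchanging the indices $1$ and $2$ if necessary, assume that $r\ge0$, and that $|X_2|\le n/2$ if $r=0$. It suffices to find a path cover $M$ such that
\begin{equation}\label{goal}
e_M(X_1,Y_2)-e_M(X_2,Y_1)=r
\end{equation}
and one of the paths of $M$ starts in $Y_2$ and ends in $X_1$. Indeed, $|X_1|-e_M(X_1,V)$ paths end in $X_1$ and $|Y_1|-e_M(V,Y_1)$ paths start in $Y_1$. These numbers are equal by (\ref{goal}), and hence so are the corresponding numbers for $X_2$ and $Y_2$. The path from $Y_2$ to $X_1$ makes $D$ connected, so Proposition~\ref{euler} applies.

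Among the path covers with at most $r+2$ edges, all going from $X_1$ to $Y_2$, let $L$ have the most edges. At most $2r+4$ vertices are not isolated in $L$.

\medskip\noindent
\textbf{Case 1.} $e(L)<r+2$.

Choose distinct vertices $x\in X_1$ and $y\in Y_2$, both isolated in $L$, with $x$ out-heavy and $y$ in-heavy. Each outneighbour of $x$ in $Y_2$ is the head of an edge of $L$, since otherwise we could add an edge to $L$. Likewise each inneighbour of $y$ in $X_1$ is the tail of an edge of $L$. No edge $pq$ of $L$ has both $xq\in E(G)$ and $py\in E(G)$, since we could then replace $pq$ by these two edges. As $G$ has no loops, it follows that
\[
e(L)\ge|N^+(x)\cap Y_2|+|N^-(y)\cap X_1|\ge n-|Y_1\sm\{x\}|-|X_2\sm\{y\}|.
\]
Now $n-|Y_1|-|X_2|=r$. So $e(L)\ge r$, and we cannot have both $x\in Y_1$ and $y\in X_2$. Thus $x$ or $y$ lies in $X_1\cap Y_2$ and is by itself a path from $Y_2$ to $X_1$. We obtain $M$ by keeping exactly $r$ edges of $L$.

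\medskip\noindent
\textbf{Case 2.} $e(L)=r+2$ \emph{and there is a vertex} $z\in X_1\cap Y_2$.

Obtain $M$ by deleting two edges of $L$, including all those at $z$. Then (\ref{goal}) holds and $z$ is the required path.

\medskip\noindent
\textbf{Case 3.} $e(L)=r+2$ \emph{and} $X_1\cap Y_2=\emptyset$.

Here $X_1\sub Y_1$, so $r=0$, $X_1=Y_1$ and $X_2=Y_2$. The two edges of $L$ go from $X_1$ to $X_2$ and are therefore disjoint. Choose an out-heavy vertex $p\in X_2$ which is isolated in $L$. As $|X_2|\le n/2$, it has an outneighbour $q\in X_1$. Let the edges of $M$ be $pq$ and one edge of $L$ which avoids $q$. Then (\ref{goal}) holds and $pq$ is the required path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $\lambda$ and $\eps$ by (\ref{constants}), and suppose that there is a counterexample $G$ of sufficiently large order $n$. Adding edges preserves (i) and (ii), so we may assume that adding any new edge to $G$ creates a Hamilton cycle.

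Every $(\eps,\lambda)$-block $(X,Y)$ of $G$ is complete. Indeed, if $xy\notin E(G)$ for some distinct $x\in X$ and $y\in Y$, then $G$ has a Hamilton path from $y$ to $x$, and so is Hamiltonian by Lemma~\ref{close}.

Since $G$ is not a complete digraph, $(V,V)$ is not a block. So Lemma~\ref{blocks} gives partitions for which $(X_1,Y_1)$ and $(X_2,Y_2)$ are blocks, and hence complete. The number $r=|X_1|-|Y_1|$ satisfies $2|r|+6\le\beta n/125+6\le\beta n/4$. By Lemma~\ref{join}, $G$ is Hamiltonian, a contradiction.
\end{proof}

\section{A concluding remark}

Lemma~\ref{close} also gives a short proof of the theorem of K\"uhn, Osthus and Treglown~\cite{KOT} on robust outexpanders. Fix $0<\nu\le\tau\le\eta/2<1/2$ and let $n$ be large. Suppose that all in- and outdegrees of $G$ are at least $\eta n$ and that $G$ is a \emph{robust $(\nu,\tau)$-outexpander}: whenever $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ inneighbours in $S$. If $|S|+|T|\ge n$ and $|V\sm S|,|V\sm T|\ge\eta n/2$, then this condition applies to $S$ and gives $e(S,T)\ge\nu^2n^2$. So $(V,V)$ is a $(\nu^2/2,\eta/2)$-block. The hypotheses are preserved by adding edges, so an edge-maximal counterexample would be complete. Hence $G$ is Hamiltonian. The price of this brevity is that Proposition~\ref{box} requires a much larger $n$ than the proof of Lo and Patel~\cite{LP} does.

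\end{document}
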